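\documentclass[12pt, reqno]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}

\title{Periodic trajectories in convex billiards\\ and symmetric polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farber and Tabachnikov proved that, for odd $n\ge 3$, a generic smooth strictly convex billiard in 3-space has at least $2(n-1)$ trajectories of period $n$. We give a short proof which needs no spectral sequence and no knowledge of the cohomology of configuration spaces. The Morse and Smith inequalities reduce the problem to telling apart $2(n-1)$ regular star polygons on the round sphere. The same argument gives the bound $m(n-1)$ in $\R^{m+1}$ for every $m\ge1$.

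{\it MSC}: Primary 37C83; Secondary 55M35, 58E05
\end{abstract}

\section{\bf Introduction}

Let $X\subset\R^{m+1}$ be a smooth closed hypersurface bounding a convex body. We assume that $X$ is strictly convex, meaning that each tangent hyperplane meets it in a single point. An $n$-periodic billiard trajectory is a closed $n$-gon inscribed in $X$ which obeys the law of reflection at every vertex. Equivalently, it is a critical point of the perimeter. Relabelling the vertices by an element of the dihedral group $D_n$ gives the same path, so one counts $D_n$-orbits of trajectories. As in \cite{FT1,FT2}, iterates of trajectories whose period divides $n$ are included in the count.

Lower bounds for this number begin with Birkhoff \cite{Bi}, who treated plane billiards. Babenko \cite{Ba} took up the variational approach in 3-space, but his topological computation contained an error, pointed out in \cite{FT1}. Farber and Tabachnikov obtained the following theorem for $m\ge3$ in \cite{FT1}. The case $m=2$ required a separate argument, and it is the main theorem of \cite{FT2}.

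\begin{theorem}[\cite{Bi,FT1,FT2}]\label{main}
For every $m\ge 1$ and every odd $n\ge3$, the billiard inside a generic smooth strictly convex closed hypersurface $X\subset\R^{m+1}$ has at least $m(n-1)$ distinct $D_n$-orbits of $n$-periodic trajectories. In particular, in 3-space there are at least $2(n-1)$ of them.
\end{theorem}

For bounds without a genericity assumption see \cite{FT1,Fa,Ka}, and for Finsler billiards see \cite{BHTZ}. Duzhin \cite{Du} proved the case $m=2$, $n=3$ by an explicit cell decomposition, and also treated perturbations of the round sphere for prime $n$.

The proof in \cite{FT2} computes the equivariant cohomology of the space of inscribed polygons. It relies on the cohomology of that space, found in \cite{FT1} by a Leray spectral sequence, and on an integral cohomology ring found in \cite{Fa}. These are combined by means of three Serre spectral sequences.

The aim of this note is to prove Theorem \ref{main} without any of these computations. We let a group of reflections act on the space of unlabelled polygons in the round sphere, and we count connected components of the fixed set. All dimensions are handled at once. No earlier result on billiards or configuration spaces is used. We quote only three general facts about finite group actions: equivariant cell attachment, the transfer, and equivariant triangulation. Each is stated where it is needed.

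Using Smith theory to supply the Betti numbers in a Morse inequality is an old idea; see Frankel's work \cite{Fr} on the classical groups. Smith theory has also been applied to billiards by Duzhin \cite[\S 6]{Du}, with a different action, the cyclic permutation of the vertices of a triangle.

The word ``generic'' has the same meaning as in \cite{FT2}; we recall it in the next section.

\section{\bf Cyclic configuration spaces}

From now on $n\ge3$ is odd, and vertices are indexed by residues modulo $n$. Homology has coefficients in $\Z_2$. We write $b_q(Y)=\dim H_q(Y)$ and $b(Y)=\sum_q b_q(Y)$.

Following \cite{FT1}, we call
\[
G(X,n)=\{(x_1,\dots,x_n)\in X^n:\ x_i\ne x_{i+1}\ \mbox{for all}\ i\}
\]
the {\it cyclic configuration space}, and we refer to its points as polygons. The group $D_n$ acts on it by changing the indices. It consists of the {\it shifts} $i\mapsto c+i$ and the {\it reversals} $i\mapsto c-i$. The perimeter
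\[
L(x)=\sum_i\ell_i,\qquad \ell_i=|x_{i+1}-x_i|,
\]
is a smooth invariant function on $G(X,n)$. We call $X$ {\it generic} if all critical points of $L$ are nondegenerate.

Radial projection from an interior point identifies $X$ with the unit sphere $S^m$. Hence it identifies $G(X,n)/D_n$ with the space of unlabelled polygons
\[
Q=G(S^m,n)/D_n .
\]
Theorem \ref{main} follows at once from the next two statements.

\begin{proposition}\label{morse}
If $X$ is generic, then $L$ has at least $b(Q)$ critical $D_n$-orbits.
\end{proposition}

\begin{theorem}\label{betti}
One has $b(Q)\ge m(n-1)$.
\end{theorem}

The new argument is the proof of Theorem \ref{betti} in Section 3. Proposition \ref{morse} is a form of \cite[Proposition 4.5]{FT1}, and we prove it here for completeness. The main point is that $G(X,n)$ is not compact. To deal with this we modify $L$ on polygons with a short side; a different modification appears in \cite[\S 2]{Du}.

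Call a smooth function $h:(0,\infty)\to\R$ {\it admissible} if $h'$ is positive and nonincreasing, and put $L_h=\sum_i h(\ell_i)$. The next lemma follows the plan of \cite[\S 4]{FT1} and \cite[\S 2]{BHTZ}: the sides of a critical polygon cannot all be short, and a short side cannot be adjacent to a long one. We need no curvature estimates.

\begin{lemma}\label{short}
There is $\delta>0$, depending only on $X$ and $n$, such that for every admissible $h$, all sides of every critical polygon of $L_h$ are longer than $\delta$.
\end{lemma}

\noindent{\bf Proof}. Let $\nu$ be the outward unit normal of $X$. Put $u_i=(x_{i+1}-x_i)/\ell_i$ and $w_i=h'(\ell_i)>0$. At a critical point of $L_h$ there are numbers $\mu_i$ with
\begin{equation}\label{crit}
w_{i-1}u_{i-1}-w_iu_i=\mu_i\,\nu(x_i).
\end{equation}
Strict convexity gives $\langle u_{i-1},\nu(x_i)\rangle>0>\langle u_i,\nu(x_i)\rangle$, so $\mu_i>0$.

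Suppose the lemma is false. Then there is a sequence of critical polygons, with $h$ allowed to vary, whose shortest sides tend to zero. Pass to a subsequence converging to some $y\in X^n$. Two consecutive vertices of $y$ coincide.

Suppose first that all vertices of $y$ equal one point $p$. Far enough along the sequence, $\langle\nu(x_i),\nu(p)\rangle>0$ for all $i$. But summing (\ref{crit}) over $i$ gives $\sum_i\mu_i\nu(x_i)=0$, a contradiction.

Otherwise there is an $i$ with $y_{i-1}=y_i\ne y_{i+1}$. Let $\alpha,\beta\in(0,\pi/2]$ be the angles that $u_{i-1}$ and $u_i$ make with the tangent hyperplane at $x_i$. The tangential part of (\ref{crit}) gives
\[
w_{i-1}\cos\alpha=w_i\cos\beta .
\]
Far enough along the sequence $\ell_{i-1}<\ell_i$, so $w_{i-1}\ge w_i$ and $\alpha\ge\beta$. Now $\alpha\to0$, because $X$ is smooth and $\ell_{i-1}\to0$. On the other hand, $\beta$ tends to the angle between the chord $y_iy_{i+1}$ and the tangent hyperplane at $y_i$, which is positive by strict convexity. This is again a contradiction. \proofend

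\noindent{\bf Proof of Proposition \ref{morse}}. Choose an admissible $h$ with $h(t)=t$ for $t\ge\delta$ and $h(t)\to-\infty$ as $t\to0$. For instance, take $h'(t)=1+\chi(t)/t$, where $\chi$ is smooth and nonincreasing, equals $1$ near $0$, and vanishes for $t\ge\delta$. The invariant function $f=-L_h$ has compact sublevel sets. By Lemma \ref{short}, its critical points lie in a compact set, and $f=-L$ near each of them. They are therefore nondegenerate critical points of $L$, and there are finitely many.

We apply the basic theorem of equivariant Morse theory \cite[\S 4]{Wa}, valid for a Morse function with compact sublevel sets that is invariant under a finite group. The equivariant homotopy type of a sublevel set changes only at critical levels. There, one disc $B$ is attached along $\partial B$ for each critical point. The group permutes the discs as it permutes the critical points, and the stabilizer $H$ of a critical point acts orthogonally on its disc. A sublevel set above all critical values is an equivariant deformation retract of the whole manifold.

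Dividing by $D_n$, we see that $Q$ is built from the empty set, up to homotopy, by attaching one cone $B/H$ along $\partial B/H$ for each critical orbit. It suffices to show that $H_*(B/H,\partial B/H)$ has dimension at most one. Then, by the exact sequence of a pair, each attachment raises $b$ by at most one.

Since $n$ is odd, the congruence $c-i\equiv i+1 \pmod n$ has a solution for every $c$. So each reversal exchanges two consecutive indices and fixes no polygon. Thus $H$ consists of shifts and has odd order. The transfer \cite[Ch.~III, \S 2]{Br} is a homomorphism $H_*(B/H,\partial B/H)\to H_*(B,\partial B)$ which, when followed by the projection, gives multiplication by $|H|$. As $|H|$ is odd, the transfer is injective. Its target is one-dimensional, and the proposition follows. \proofend

\section{\bf Fixed point computations}

This section contains the proof of Theorem \ref{betti}. Let $t_0,t_1,\dots,t_m$ be the coordinates in $\R^{m+1}$. For $j=1,\dots,m$, let $\rho_j$ be the reflection that changes the sign of $t_j$. These reflections generate a group $E\cong(\Z_2)^m$. It acts on $G(S^m,n)$ and commutes with $D_n$, so it acts on $Q$. No symmetry of the billiard table is involved, since Theorem \ref{betti} concerns only the space $Q$.

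We shall show that the fixed set $Q^E$ has at least $m(n-1)$ components. This is enough, by the classical inequality of Smith and Floyd; see \cite{Fl} and \cite[Ch.~III, \S 4]{Br}. We recall its standard proof.

\begin{lemma}[Smith--Floyd inequality]\label{smith}
One has $b(Q)\ge b(Q^E)$.
\end{lemma}

\noindent{\bf Proof}. A smooth manifold with a smooth action of a finite group has an invariant triangulation \cite{Il}. Apply this to the action of $D_n\times E$ on $G(S^m,n)$, subdivide barycentrically, and divide by $D_n$. Then $Q$ becomes a finite-dimensional cell complex. The group $E$ permutes its cells, and an element that preserves a cell fixes it pointwise.

Consider a single involution $\rho$ acting in this way on a finite-dimensional complex $Y$ with $b(Y)<\infty$. Let $K=(1+\rho)C_*(Y)$, where $C_*$ denotes cellular chains mod 2. There is an exact sequence of chain complexes
\[
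0\longrightarrow C_*(Y^\rho)\oplus K\longrightarrow C_*(Y)\xrightarrow{\,1+\rho\,}K\longrightarrow0 .
\]
With $k_q=\dim H_q(K)$, its homology sequence gives
\[
b_q(Y^\rho)+k_q\le b_q(Y)+k_{q+1}.
\]
The $k_q$ vanish for large $q$, so all are finite by downward induction. Summing over $q$ gives $b(Y^\rho)\le b(Y)$.

We may assume that $b(Q)<\infty$. Apply the last inequality to $\rho_1$ on $Q$, then to $\rho_2$ on $Q^{\rho_1}$, and so on. \proofend

For $j=1,\dots,m$, let $S_j\subset S^m$ be the great circle in the $(t_0,t_j)$-plane.

\begin{lemma}\label{planar}
A polygon $x$ representing a point of $Q^E$ is inscribed in exactly one of the circles $S_1,\dots,S_m$.
\end{lemma}

\noindent{\bf Proof}. For each $j$ choose $\tau_j\in D_n$ with $\rho_jx=\tau_jx$. Let $j\ne k$. The two actions commute, so $\rho_j\rho_kx=\tau_k\tau_jx$. A product of two reversals is a shift, so at least one of $\tau_j$, $\tau_k$, $\tau_k\tau_j$ is a shift. Thus one of the three involutions $\rho\in\{\rho_j,\rho_k,\rho_j\rho_k\}$ satisfies $\rho x=\tau x$ with $\tau\in D_n$ and $\tau^n=1$. Since $n$ is odd,
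\[
\rho x=\rho^nx=\tau^nx=x .
\]
Hence at least one of the coordinates $t_j$, $t_k$ vanishes at all vertices of $x$.

This holds for every pair $j\ne k$, so at most one of $t_1,\dots,t_m$ is nonzero at some vertex. If none were, the vertices would alternate between the poles $(\pm1,0,\dots,0)$, which is impossible for odd $n$. \proofend

By Lemma \ref{planar}, $Q^E$ is the disjoint union of closed sets $F_1,\dots,F_m$, where $F_j$ consists of the fixed classes of polygons inscribed in $S_j$. It remains to find $n-1$ components in each $F_j$.

Identify $S_j$ with the unit circle in $\C$ by means of $t_0+\sqrt{-1}\,t_j$. On this circle $\rho_j$ is complex conjugation, and the other generators of $E$ act trivially. So $F_j$ consists of the classes of those polygons in the circle whose conjugate is a relabelling of themselves. There are two locally constant functions on $F_j$.

\begin{itemize}
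\item {\it The product of the vertices.} The number $x_1x_2\cdots x_n$ is continuous in $x$, has modulus one, and is unchanged by relabelling. On $F_j$ it equals its own conjugate, so it is $1$ or $-1$.

\item {\it The rotation number.} Let
\[
r(x)=\frac1{2\pi}\sum_i\arg\frac{x_{i+1}}{x_i},
\]
with all arguments taken in $(0,2\pi)$. This is an integer, and it is continuous because $x_{i+1}\ne x_i$. Shifts preserve it, and reversals replace it by $n-r(x)$. Hence $\min\{r(x),\,n-r(x)\}$ is well defined and locally constant on $F_j$.
\end{itemize}

Put $\zeta=e^{2\pi\sqrt{-1}/n}$. For $\varepsilon=\pm1$ and $s=1,\dots,(n-1)/2$, consider the regular star polygon
\[
x_i=\varepsilon\,\zeta^{si},\qquad i=1,\dots,n .
\]
It may be traversed several times, but its consecutive vertices are distinct. Since $\overline{x_i}=x_{-i}$, its class lies in $F_j$. The product of its vertices is $\varepsilon^n\zeta^{sn(n+1)/2}=\varepsilon$, and its rotation number is $s<n-s$. These $n-1$ polygons therefore lie in different components of $F_j$. Consequently
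\[
b(Q)\ \ge\ b(Q^E)\ \ge\ b_0(Q^E)\ \ge\ m(n-1).
\]
This proves Theorem \ref{betti}, and with it Theorem \ref{main}. \proofend

\noindent{\bf Remark}. The papers \cite{FT1,FT2} also determine the individual equivariant Betti numbers of $G(S^m,n)$. The argument above does not recover them, and Theorem \ref{main} does not require them.

\end{document}
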